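\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\E}{\mathcal{E}}

\title{On $p$-parts of character degrees:\\ a proof by counting Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}\quad
Qian and Yang proved that if $p^2$ divides no irreducible character degree of a finite group $G$, then $|G/O_p(G)|_p\le p^2$, with one explicit exception for $p=2$. They also proved an analogue for $p$-Brauer characters. We give one short proof of both theorems. It treats all primes, and solvable and nonsolvable groups, together. The main step is an elementary count of vectors, which is compared with Wielandt's fixed point formula.

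\medskip
\noindent\textbf{Keywords}\quad character degree, Brauer character, Sylow number, coprime action.

\noindent\textbf{MR Subject Classification}\quad 20C15 (primary), 20C20, 20D20 (secondary).

\section{Introduction}

All groups here are finite and $p$ is a prime. Write $e_p(G)$ for the largest $e$ such that $p^e$ divides the degree of some $\chi\in\Irr(G)$. By the It\^o--Michler theorem \cite{Mi}, the groups with $e_p(G)=0$ are those with a normal abelian Sylow $p$-subgroup. In general $\log_p|G/O_p(G)|_p$ is at most linear in $e_p(G)$, by work of Yang and Qian \cite{YQ}.

The case $e_p(G)\le1$ was settled in stages. Lewis \cite{L} described the nonsolvable groups for $p=2$. Lewis, Navarro and Wolf \cite{LNW} obtained $|G/O_p(G)|_p\le p^2$ for solvable $G$. For arbitrary $G$, the bound $p^4$ is due to Lewis, Navarro, Tiep and Tong-Viet \cite{LNTV}, and the bound $p^3$ to Qian \cite{Q}. Qian and Yang then reached the sharp result \cite[Theorem 1.1]{QY}.

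\begin{thm}\label{main}
Suppose that $e_p(G)\le1$. Then either $|G/O_p(G)|_p\le p^2$, or $p=2$ and $G\cong\Alt_7\times K$ for a group $K$ with a normal abelian Sylow $2$-subgroup. In the second case $|G/O_2(G)|_2=2^3$.
\end{thm}

The proof in \cite{QY} starts from the results just listed, and goes on to use the structure theory and orbit theorems for quasi-primitive solvable linear groups. More recently, Keller \cite{K1,K2} has shown that a $p$-group $P$ acting faithfully and coprimely on a group $W$ has an orbit of length at least $|P|^{1/2}$ on $\Irr(W)$. This general result contains the $p$-nilpotent case of Theorem \ref{main}, but its proof is long and partly computational.

Our proof needs neither the earlier bounds nor any theory of primitive linear groups. A minimal counterexample gives a linear group $H$ in which each nonzero vector determines a Sylow $p$-subgroup. Counting vectors shows that the number of Sylow $p$-subgroups of $H$ exceeds the product of the corresponding numbers for certain $p+1$ centralizers. Wielandt's formula \cite{W} gives the opposite inequality. This is Proposition \ref{count}, and the rest of the proof is a reduction to it. Beyond textbook material, we quote only the It\^o--Michler and odd order theorems, three facts about simple groups (Lemma \ref{simple}), and a few entries of the Atlases \cite{At,BAt}.

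Define $e'_p(G)$ in the same way from $\IBr_p(G)$. The second theorem of Qian and Yang \cite[Theorem 1.3]{QY} reads as follows.

\begin{thm}\label{brauer}
Suppose that $e'_p(G)\le1$. Then either $|G/O_p(G)|_p\le p^2$, or $p=2$ and $G/O_2(G)\cong M_{22}\times C$ with $|C|$ odd. In the second case $|G/O_2(G)|_2=2^7$.
\end{thm}

In \cite{QY} this is deduced from Theorem \ref{main} by a further induction and the Kessar--Malle half of Brauer's height zero conjecture. Our argument applies to Brauer characters directly.

Several ideas are borrowed. The passage to a linear group with the stabilizer property in step (3) of Theorem \ref{core} follows \cite[Theorem 2.6]{QY}. Counting vectors by means of Sylow subgroups is familiar from the study of the condition $\mathcal N_q$; see Casolo \cite{C}. Lemma \ref{nonab} uses the standard device of colouring simple factors by character degrees, as in \cite{CD,YQ}. Lemma \ref{split} is essentially known \cite{L,LNTV}, and we include a short proof. The step that appears to be new is to carry out the count in centralizers as well, and to compare the results by Wielandt's formula.

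We write $\nu(G)$ for the number of Sylow $p$-subgroups of $G$, and $\I_G(\theta)$ for the inertia group of $\theta$. Modules are written additively, and $V^\sharp=V\setminus\{0\}$. Section 2 contains the proof of Theorem \ref{main}, and Section 3 that of Theorem \ref{brauer}.

\section{On $p$-parts of ordinary character degrees}

In this section a group is called \emph{exceptional} if $p\le3$ and it is isomorphic to $\Alt_7$. The first lemma records the known facts about simple groups that we use.

\begin{lem}\label{simple}
Let $S$ be a nonabelian simple group.
\begin{enumerate}
\item[\rm(1)] If $e_p(S)\le1$ and $p^2$ divides $|S|$, then $S$ is exceptional.
\item[\rm(2)] If $|S|_p=p$, then $p\nmid|\Out(S)|$.
\item[\rm(3)] If $p\nmid|S|$, then $\Out(S)$ has a normal cyclic Sylow $p$-subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) see \cite[Section 3]{LNTV} if $p$ is odd and \cite{L} if $p=2$. (For $p\ge5$, and for groups of Lie type, it only reflects the existence of characters of $p$-defect zero.) In (2) the prime $p$ is odd, and a $p$-automorphism of $S$ centralizing a Sylow $p$-subgroup is inner by \cite{Gr}. Part (3) is read off from \cite[Theorem 2.5.12]{GLS}: a Sylow $p$-subgroup of $\Out(S)$ consists of field automorphisms, and it centralizes the graph and the outer diagonal automorphisms.
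\end{proof}

Recall that a $p$-group acting faithfully on a $p'$-group $W$ acts faithfully on $\Irr(W)$. Indeed, a $p$-automorphism fixing all irreducible characters fixes every class, and hence an element of every class. Its fixed subgroup then meets every class, so it is $W$.

\begin{lem}\label{basic}
Suppose that $e_p(G)\le1$.
\begin{enumerate}
\item[\rm(1)] Normal subgroups and quotients of $G$ satisfy the same hypothesis.
\item[\rm(2)] If $N\unlhd G$ is a $p'$-group and $\theta\in\Irr(N)$, then $p^2\nmid|G:\I_G(\theta)|$.
\item[\rm(3)] If two normal subgroups of $G$ meet trivially, then one of them has a normal Sylow $p$-subgroup.
\item[\rm(4)] Let $G=H\ltimes N$ with $N$ an abelian $p'$-group, and let $\lambda\in\Irr(N)$. If $p$ divides $|H:\I_H(\lambda)|$, then $\I_H(\lambda)$ has a normal Sylow $p$-subgroup.
\item[\rm(5)] If $G=Q\ltimes W$, where the $p$-group $Q$ acts faithfully on the $p'$-group $W$, then $Q$ is elementary abelian.
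\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) are Clifford theory. If (3) failed, the It\^o--Michler theorem would give the direct product of the two subgroups a degree divisible by $p^2$. In (4), $\lambda$ extends to $\I_H(\lambda)N$, so $G$ has an irreducible character of degree $|H:\I_H(\lambda)|\beta(1)$ for each $\beta\in\Irr(\I_H(\lambda))$. Thus $p\nmid\beta(1)$, and the It\^o--Michler theorem applies. In (5), the subgroups $\I_Q(\theta)$ for $\theta\in\Irr(W)$ have index at most $p$ in $Q$ and intersect trivially.
\end{proof}

The next result is the main step. It involves neither characters nor the classification of simple groups.

\begin{pro}\label{count}
Let $H$ have an elementary abelian Sylow $p$-subgroup $P$ of order $p^3$. Assume that $A=O_p(H)$ is central of order $p$, and that $p^2$ divides $|Z(H/W)|$, where $W=O_{p'}(H)$. Let $V\ne0$ be a finite $H$-module of characteristic different from $p$ with $C_V(A)=0$. Then for some $v\in V^\sharp$ the group $C_H(v)$ does not have a normal Sylow $p$-subgroup of order $p^2$.
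\end{pro}

\begin{proof}
Suppose that $C_H(v)$ has such a subgroup $D(v)$ for every $v\in V^\sharp$. Then the kernel of $V$ has a normal Sylow $p$-subgroup, which lies in $A$ and so is trivial. Thus $P$ acts faithfully on $V$.

Let $\E$ be the set of complements to $A$ in $P$. The kernel of each irreducible $P$-submodule of $V$ belongs to $\E$. Hence, for every $Z\le P$,
\begin{equation}\label{dec}
C_V(Z)=\bigoplus_{Z\le E\in\E}C_V(E).
\end{equation}

\medskip
(1) \emph{For every $Z\le P$,}
\begin{equation}\label{cnt}
|C_V(Z)|-1=\nu(C_H(Z))\sum_{Z\le E\in\E}\bigl(|C_V(E)|-1\bigr).
\end{equation}

If $v\in C_V(Z)^\sharp$, then $Z\le D(v)$. So $A\times D(v)$ is a Sylow $p$-subgroup of $H$ and, being abelian, of $C_H(Z)$. The map $v\mapsto A\times D(v)$ from $C_V(Z)^\sharp$ to $\Syl_p(C_H(Z))$ commutes with the action of $C_H(Z)$. By Sylow's theorem all its fibres have the same size. The fibre over $P$ is the disjoint union of the sets $C_V(E)^\sharp$ with $Z\le E\in\E$. This proves (1).

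\medskip
Now choose $D\in\E$ so that $x=|C_V(D)|$ is minimal subject to $x>1$. Let $Z_0,\dots,Z_p$ be the subgroups of order $p$ in $D$, and put $\nu_i=\nu(C_H(Z_i))$.

\medskip
(2) \emph{We have $\nu(H)\le\nu_0\cdots\nu_p$.}

Wielandt's formula \cite{W} for the coprime action of $D\cong C_p\times C_p$ on $W$ is
\[
|W:C_W(D)|=\prod_{i=0}^p|C_W(Z_i):C_W(D)|.
\]
(It is clear for an irreducible module, and reduces to that case through $D$-invariant Sylow subgroups of $W$ and their $D$-invariant normal series.) Since $A$ is central, $N_W(P)=C_W(P)=C_W(D)$. Therefore
\begin{align*}
\nu(H)&=\nu(H/W)\,|W:C_W(D)|,\\
\nu_i&=\nu(C_H(Z_i)W/W)\,|C_W(Z_i):C_W(D)|.
\end{align*}
As $|P|=p^3$ and $p^2$ divides $|Z(H/W)|$, some $Z_i$ is central modulo $W$. For this $i$ the Frattini argument gives $C_H(Z_i)W=H$. Multiplying the formulas for the $\nu_i$ gives (2).

\medskip
(3) \emph{We have $\nu(H)>\nu_0\cdots\nu_p$, a contradiction.}

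Each $E\in\E$ other than $D$ meets $D$ in one of the $Z_i$. Put
\[
y_i=\prod_{E\cap D=Z_i}|C_V(E)|,\qquad s_i=\sum_{E\cap D=Z_i}\frac{|C_V(E)|-1}{x-1}.
\]
Then \eqref{dec} and \eqref{cnt}, for $Z=1$ and $Z=Z_i$, give
\[
\nu(H)=\frac{x\prod y_i-1}{(x-1)(1+\sum s_i)},\qquad
\nu_i=\frac{xy_i-1}{(x-1)(1+s_i)}.
\]
If $y_i=1$, then $s_i=0$ and $\nu_i=1$, so we discard these indices. Let $m$ be the number of indices that remain. They satisfy $s_i\ge1$ by the choice of $D$. Also $m\ge2$, since otherwise some $Z_i$ would centralize $V$.

Since $C_V(A)=0$, we have $x\equiv1\pmod p$. So $x\ge4$ unless $p=2$ and $x=3$. In that case just one $E$ meets $D$ in $Z_i$, and $\nu_i=(3y_i-1)/(y_i+1)$ lies strictly between $1$ and $3$. This is impossible, because $\nu_i$ is odd. Hence $x\ge4$.

Replacing all but one of the factors $xy_i-1$ by $xy_i$ shows that $\prod(xy_i-1)<x^{m-1}(x\prod y_i-1)$. The quotient $(1+\sum s_i)/\prod(1+s_i)$ decreases in each $s_i$, so it is at most $(m+1)/2^m$. Thus
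\[
\frac{\prod\nu_i}{\nu(H)}<\Bigl(\frac{x}{x-1}\Bigr)^{m-1}\frac{m+1}{2^m}
\le\frac{m+1}{2}\Bigl(\frac23\Bigr)^{m-1}\le1,
\]
the last step by Bernoulli's inequality.
\end{proof}

Three lemmas deal with nonabelian composition factors.

\begin{lem}\label{nonab}
Suppose that $e_p(G)\le1$, and let $N$ be a nonabelian minimal normal subgroup of $G$ of order prime to $p$. Let $R$ be the kernel of the action of $G$ on the set $\Omega=\{S_1,\dots,S_k\}$ of simple factors of $N$. Then $|R:C_G(N)|_p\le p$ and $|G:R|_p\le p$.
\end{lem}

\begin{proof}
By Lemma \ref{simple}(3), $\Out(S_i)$ has at most one subgroup of order $p$, and such a subgroup acts nontrivially on $\Irr(S_i)$. So some $\theta_i\in\Irr(S_i)$ has a stabilizer of $p'$-order in $\Out(S_i)$. For $\theta=\theta_1\times\dots\times\theta_k$, the group $\I_R(\theta)/C_G(N)$ is then a $p'$-group. Lemma \ref{basic}(2) gives the first inequality.

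Let $T=G/R$. A nonabelian simple group has at least four character degrees \cite[Theorem 12.15]{I}. Given a partition of $\Omega$ into at most four parts, we can therefore choose a character of $N$ whose components have a different degree on each part. By Lemma \ref{basic}(2):
\begin{itemize}
\item[$(*)$] the subgroup of $T$ stabilizing every part has index not divisible by $p^2$.
\end{itemize}

Let $U\le T$ have order divisible by $p$. Let $\Delta$ be the fixed point set of a Sylow $p$-subgroup of $U$, and let $\alpha\in\Omega\setminus\Delta$. The setwise stabilizer $U_\Delta$ contains that Sylow subgroup, so all its Sylow $p$-subgroups have fixed point set $\Delta$. Hence $U_\Delta\cap U_\alpha$ has index divisible by $p$ in $U$, and its $p$-subgroups fix $\Delta\cup\{\alpha\}$ pointwise.

Suppose that $p^2$ divides $|T|$. Apply this construction to $T$, obtaining $T_1=T_\Delta\cap T_\alpha$. By $(*)$, $p$ divides $|T_1|$, so we may apply it again to $T_1$. We obtain $\Gamma\supseteq\Delta\cup\{\alpha\}$ and $\beta\notin\Gamma$ such that $T_2=T_1\cap T_\Gamma\cap T_\beta$ has index divisible by $p^2$ in $T$. Consider the partition
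\[
\Delta,\qquad\{\alpha,\beta\},\qquad\Gamma\setminus(\Delta\cup\{\alpha\}),\qquad\Omega\setminus(\Gamma\cup\{\beta\}).
\]
As $|N|$ is even, $p$ is odd. So a $p$-subgroup stabilizing these sets fixes $\alpha$ and $\beta$, and lies in $T_2$. This contradicts $(*)$.
\end{proof}

\begin{lem}\label{split}
Suppose that $e_p(G)\le1$ and that $G/K$ is exceptional. Assume that $K$ is a $p'$-group, or that $p=2$ and $K$ is solvable. Then $G=S\times K$ with $S\cong G/K$.
\end{lem}

\begin{proof}
We use induction on $|K|$. Suppose that $1<N<K$ with $N\unlhd G$. Then $G/N=M/N\times K/N$ and $M=S\times N$, by induction. Here $S$ is characteristic in $M$, so $G=S\times K$. We may thus assume that $K$ is a minimal normal subgroup. If $K$ is nonabelian, then $R=G$ in Lemma \ref{nonab}, because $G/K$ is simple of order divisible by $p^2$. The same lemma then gives $C_G(K)\ne1$, so $G=C_G(K)\times K$.

Now let $K$ be an elementary abelian $r$-group, and suppose that it is not a direct factor. We find a degree divisible by $p^2$. If $K$ is central, then $G=2.\Alt_7$, or $p=2$ and $G=3.\Alt_7$. These groups have characters of degrees $36$ and $24$, respectively \cite{At}.

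Otherwise $V=\Irr(K)$ is a nontrivial irreducible $\mathbb F_r\Alt_7$-module. By the character tables \cite{At,BAt}, an element of order $7$ fixes some $v\in V^\sharp$, unless $r\ne7$ and $V$ is the sum-zero submodule of $\mathbb F_r^7$. In the first case the stabilizer $T$ of $v$ is a proper subgroup of order divisible by $7$, so it is $C_7$, $7{:}3$ or $\PSL_2(7)$. In the second case take $v=(1,-1,0,\dots,0)$, whose stabilizer $T$ is $\Alt_5$ or $\Sym_5$.

The characters of $G$ over $v$ have the degrees $|\Alt_7:T|\,d$, where $d$ runs over the irreducible projective degrees of $T$ for some factor set \cite[Chapter 11]{I}. Whatever the factor set, the following values occur \cite{At}:
\[
\begin{array}{c|ccccc}
T&C_7&7{:}3&\PSL_2(7)&\Alt_5&\Sym_5\\\hline
|\Alt_7:T|&360&120&15&42&21\\
d\ \ (\text{for }p=2)&1&1&8&4&4\\
d\ \ (\text{for }p=3)&1&3&6&3\text{ or }6&6
\end{array}
\]
In each case $p^2$ divides $|\Alt_7:T|\,d$, a contradiction.
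\end{proof}

\begin{lem}\label{top}
Suppose that $e_p(G)\le1$, $G=O^{p'}(G)$ and $|G|_p\ge p^2$, and let $W=O_{p'}(G)$. Then $O_p(G/W)\ne1$ or $G$ is exceptional.
\end{lem}

\begin{proof}
Assume that $O_p(G/W)=1$. The socle $S$ of $G/W$ is a direct product of nonabelian simple groups of order divisible by $p$. By Lemma \ref{basic}(3) it is simple, so $G/W\le\Aut(S)$. By Lemma \ref{simple}(1) and (2), $S$ is exceptional. If $G/W\ne S$, then $G/W\cong\Sym_7$, and $p=2$ because $G=O^{p'}(G)$. But $\Sym_7$ has a character of degree $20$. So $G/W=S$. Lemma \ref{split} gives $G\cong S\times W$, and $W=1$ since $G=O^{p'}(G)$.
\end{proof}

\begin{thm}\label{core}
Suppose that $e_p(G)\le1$, $O_p(G)=1$ and $G=O^{p'}(G)$. Then $|G|_p\le p^2$ or $G$ is exceptional.
\end{thm}

\begin{proof}
Let $G$ be a counterexample of least order. By Lemma \ref{top}, $O_{p'}(G)\ne1$, so $G$ has a minimal normal subgroup $N$ of $p'$-order. Put $M/N=O_p(G/N)$, and let $A\in\Syl_p(M)$. Since $O_p(M)=1$, the group $A$ acts faithfully on $N$.

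\medskip
(1) \emph{$A\ne1$, and $N$ is abelian.}

If $A=1$, then $G/N$ is exceptional by minimality. Lemma \ref{split} makes $N$ a direct factor of $G$, contrary to $G=O^{p'}(G)$. So $A\ne1$, and $M$ has no normal Sylow $p$-subgroup.

Suppose that $N$ is nonabelian. Then $C_M(N)$ is a normal $p$-subgroup of $G$, so $M\cap C_G(N)=1$. By Lemma \ref{basic}(3), $C_G(N)$ has a normal Sylow $p$-subgroup, which must be trivial. Lemma \ref{nonab} now gives $|G|_p\le p^2$, a contradiction.

\medskip
(2) \emph{Let $H=N_G(A)$ and $V=\Irr(N)$. Then $G=H\ltimes N$, $C_V(A)=0$, and $A=O_p(H)$ is central of order $p$ in $H$.}

The subgroup $C_N(A)=N\cap Z(M)$ is normal in $G$ and proper in $N$, so it is trivial. Hence $C_V(A)=0$, and $G=H\ltimes N$ by the Frattini argument. Clearly $A=O_p(H)$. By Lemma \ref{basic}(5), $A$ is abelian. Write $V$ as a direct sum of irreducible $A$-modules. A vector with all components nonzero has trivial stabilizer in $A$, so $|A|=p$ by Lemma \ref{basic}(2). As $H=O^{p'}(H)$, it follows that $A\le Z(H)$.

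\medskip
(3) \emph{For $v\in V^\sharp$, the group $C_H(v)$ has a normal Sylow $p$-subgroup $D(v)$, of order $|H|_p/p$. Moreover $H=A\times L$ for some $L$.}

Since $A\cap C_H(v)=1$, the index $|H:C_H(v)|$ is divisible by $p$. The first claim follows from Lemma \ref{basic}(2) and (4). Thus $A\times D(v)\in\Syl_p(H)$, and $A$ has a complement in $H$ by Gasch\"utz's theorem.

\medskip
(4) \emph{The Sylow $p$-subgroups of $L$ are elementary abelian of order $p^2$, and $p$ divides $|Z(L/W)|$, where $W=O_{p'}(L)$.}

The group $L\cong G/M$ satisfies the hypotheses of the theorem, and $|L|_p\ge p^2$. If $L$ is exceptional, then Lemma \ref{split}, applied to $LN\unlhd G$, shows that $L$ centralizes $N$. Then $L\le C_H(v)$ for all $v$, contrary to (3). So $|L|_p=p^2$ by minimality, and $O_p(L/W)\ne1$ by Lemma \ref{top}. The Sylow $p$-subgroups of $L/W$ are abelian and generate $L/W$, so $O_p(L/W)$ is central.

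Suppose that $Q\in\Syl_p(L)$ is cyclic. Its subgroup of order $p$ is central modulo $W$, so it is centralized by $N_L(Q)$. As $N_L(Q)/C_L(Q)$ is a $p'$-group, we get $N_L(Q)=C_L(Q)$. By Burnside's transfer theorem, $L=Q\ltimes W$. The action of $Q$ on $W$ is faithful because $O_p(L)=1$. This contradicts Lemma \ref{basic}(5).

\medskip
By (2) and (4), Proposition \ref{count} applies to $H$ and $V$. Its conclusion contradicts (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bar G=G/O_p(G)$ and $S=O^{p'}(\bar G)$, and assume that $|\bar G|_p>p^2$. By Theorem \ref{core}, $p=2$ and $S\cong\Alt_7$. Since $|\bar G:S|$ is odd and $|\Out(S)|=2$, we have $\bar G=S\times C$ with $|C|$ odd. The preimage $K$ of $C$ in $G$ is solvable, so $G\cong\Alt_7\times K$ by Lemma \ref{split}. As $\Alt_7$ has a character of degree $6$, all degrees of $K$ are odd. By the It\^o--Michler theorem, $K$ has a normal abelian Sylow $2$-subgroup.
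\end{proof}

\begin{rem}
Qian and Yang ask, after \cite[Remark 2.7]{QY}, whether a group that is not $p$-solvable can attain the bound $p^2$ for some $p\ge5$. It can for $p=5$. The subgroup $\SL_2(5)$ of $\SL_2(11)$ acts regularly on the $120$ nonzero vectors of $\mathbb F_{11}^2$. Adjoin the scalars of order $5$, and let $G=(C_5\times\SL_2(5))\ltimes\mathbb F_{11}^2$. Then $O_5(G)=1$ and $|G|_5=25$, and the character degrees of $G$ are $1,2,3,4,5,6$ and $120$.
\end{rem}

\section{On $p$-parts of degrees of Brauer characters}

In this section \emph{exceptional} means isomorphic to $\Alt_7$ with $p=3$, or to $M_{22}$ with $p=2$. Lemma \ref{simple}(1) is replaced by the following known fact, contained in \cite[Lemmas 4.3 and 4.5]{LNTV}.

\begin{lem}\label{simpleB}
If $S$ is a nonabelian simple group with $e'_p(S)\le1$ and $p^2\mid|S|$, then $S$ is exceptional.
\end{lem}

\begin{thm}\label{coreB}
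Suppose that $e'_p(G)\le1$, $O_p(G)=1$ and $G=O^{p'}(G)$. Then $|G|_p\le p^2$ or $G$ is exceptional.
\end{thm}

\begin{proof}
The proof of Theorem \ref{core} needs Lemma \ref{split} only when $K$ is a $p'$-group. Apart from Lemma \ref{simple}(1), character degrees enter that proof and its lemmas in three places. We check each of them for $e'_p$.

\medskip
(1) \emph{Lemma \ref{basic}.} Its proof is unchanged. Clifford theory holds for Brauer characters \cite[Chapter 8]{N}, and $\IBr_p(N)=\Irr(N)$ for a $p'$-group $N$. A group none of whose irreducible $p$-Brauer degrees is divisible by $p$ has a normal Sylow $p$-subgroup \cite{Mi}.

\medskip
(2) \emph{Lemma \ref{split}, for an abelian minimal normal $p'$-subgroup $K$ that is not a direct factor.} Characters of $p$-defect zero restrict to irreducible Brauer characters. If $p=3$, the characters found in Lemma \ref{split} have degree divisible by $9=|G|_3$, so they still give a contradiction.

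Let $p=2$ and $G/K\cong M_{22}$. If $K$ is central, then $G=3.M_{22}$, which has a character of degree $384$ and $2$-defect zero \cite{At}. Otherwise $\Irr(K)$ is a nontrivial irreducible $M_{22}$-module of odd characteristic. By the tables \cite{At,BAt}, an element of order $11$ fixes a nonzero vector in it. The stabilizer of this vector lies in a maximal subgroup $\PSL_2(11)$, of index $672$. This contradicts Lemma \ref{basic}(2).

\medskip
(3) \emph{The case $G/W\ne S$ in Lemma \ref{top}.} Again $|\Out(S)|=2$, so $p=2$ and $G/W\cong M_{22}.2$. This group has an irreducible $2$-Brauer character of degree $140$ \cite{BAt}, a contradiction.

\medskip
The remaining arguments of Section 2 apply word for word.
\end{proof}

\begin{proof}[Proof of Theorem \ref{brauer}]
Let $\bar G=G/O_p(G)$ and $S=O^{p'}(\bar G)$. If $|\bar G|_p>p^2$, then $p=2$ and $S\cong M_{22}$ by Theorem \ref{coreB}. Since $|\bar G:S|$ is odd and $|\Out(S)|=2$, we get $\bar G=S\times C$ with $|C|$ odd.
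\end{proof}

\end{document}
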